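\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The sharp Liouville exponent for gradient systems]{The Sharp Liouville Exponent and Defect Threshold for Elliptic Gradient Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine when the Pohozaev obstruction excludes all nontrivial nonnegative entire solutions, radial or not, of subcritical Schr\"odinger systems with two components and strictly copositive coupling, and of a general class of gradient systems. In dimensions $n\ge5$ the threshold is $(n-1)/(n-3)$, strictly below the Sobolev exponent. We prove the Liouville theorem up to and including this value, and construct bounded entire solutions for every larger subcritical power. Thus the exponent in the theorem of Quittner and Souplet is optimal. Above it, a priori bounds also fail for the Dirichlet problem in smooth solid tori. Near the Sobolev exponent we obtain strictly positive solutions for coupling matrices arbitrarily close to the identity. For variable coefficients, the optimal logarithmic defect equals its radial value up to $(n-1)/(n-3)$ and is zero beyond it.
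\end{abstract}

\maketitle

\section{Introduction and main results}

Nonnegative solutions of the Schr\"odinger system
\begin{equation}\label{eq:S}
-\Delta u_i=\sum_{j=1}^m\beta_{ij}u_i^qu_j^{q+1}\quad\hbox{in }\R^n,
\qquad 1\le i\le m,\quad n\ge3,
\end{equation}
of degree $p=2q+1>1$ are the blow-up limits which must be excluded in proving a priori estimates. We assume that the symmetric matrix $\beta=(\beta_{ij})$ is \emph{strictly copositive}, that is, $y\cdot\beta y>0$ for $y\in[0,\infty)^m\setminus\{0\}$. Every positive definite matrix has this property. System \eqref{eq:S} is the model case of
\begin{equation}\label{eq:G}
-\Delta U=\nabla F(U)\quad\hbox{in }\R^n,
\end{equation}
where $F\in C^1([0,\infty)^m)$ is homogeneous of degree $p+1$ and positive off the origin. For general $F$ the customary structural condition is
\begin{equation}\label{eq:C}
\xi\cdot\nabla F>0\quad\hbox{on }[0,\infty)^m\setminus\{0\}
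\quad\hbox{for some }\xi\in(0,\infty)^m.
\end{equation}
Solutions are of class $C^2$, with no condition at infinity. A solution is \emph{positive} if all its components are positive everywhere.

Put
\[
N=n-2,\qquad p_S=\frac{n+2}{n-2},\qquad d_*=2-\frac{N(p-1)}2.
\]
For a solution of \eqref{eq:G}, the Pohozaev field
\begin{equation}\label{eq:Z}
Z=\Bigl(F(U)-\frac12|\nabla U|^2\Bigr)x
+\sum_i\Bigl(x\cdot\nabla u_i+\frac N2u_i\Bigr)\nabla u_i
\end{equation}
satisfies $\operatorname{div}Z=d_*F(U)$. If $p<p_S$, then $d_*>0$, and this identity rules out radial solutions and solutions with enough decay. The question studied here is whether it rules out all solutions.

In the classical cases it does. Gidas and Spruck~\cite{GS} proved this for one equation, and moving spheres apply to cooperative systems~\cite{RZ}. For the Hamiltonian Lane--Emden system the corresponding statement is the Lane--Emden conjecture. It was proved by Souplet~\cite{Sou} in dimension four, and in all dimensions in the recent preprint~\cite{OAI}; see~\cite{HLZ} for variable coefficients.

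When some $\beta_{ij}$ are negative, comparison arguments are unavailable. Liouville theorems for this case were obtained by Dancer, Wei and Weth~\cite{DWW} and by Tavares, Terracini, Verzini and Weth~\cite{TTVW}, who identified the role of strict copositivity. Quittner and Souplet~\cite{QS} treated \eqref{eq:S} with two components, and \eqref{eq:G} under \eqref{eq:C}. They reached the full range $p<p_S$ for $n\le4$. For $n\ge5$ they required $p<p_\sharp$, where
\[
p_\sharp=\frac{n-1}{n-3}\qquad(p_\sharp=\infty\hbox{ if }n=3).
\]
Note that $p_\sharp<p_S$ exactly when $n\ge5$. To our knowledge the interval $p_\sharp\le p<p_S$ has remained open. Our first theorem settles it.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $1<p<p_S$.

\smallskip\noindent{\rm(i)} Suppose $p\le p_\sharp$. Under \eqref{eq:C}, the only nonnegative solution of \eqref{eq:G} is zero. If $\beta$ is strictly copositive, then \eqref{eq:S} has no positive solution. If moreover
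\begin{equation}\label{eq:cases}
m=2,\qquad\hbox{or}\qquad p\ge3,\qquad\hbox{or}\qquad
\beta_{ij}\le0\ \hbox{ for all }i\ne j,
\end{equation}
then its only nonnegative solution is zero.

\smallskip\noindent{\rm(ii)} Suppose $p>p_\sharp$. There is $b_0\in(0,1)$ such that, for every $b\in(b_0,1)$, the system
\begin{equation}\label{eq:two}
-\Delta u=u^p-b\,u^qv^{q+1},\qquad -\Delta v=v^p-b\,v^qu^{q+1},
\end{equation}
whose matrix is positive definite, has a bounded nonnegative entire solution with $u+v>0$. Also, there is a potential $F(u,v)$, real analytic off the origin and satisfying \eqref{eq:C}, for which \eqref{eq:G} has a bounded positive solution.
\end{theorem}

The solutions in (ii) are periodic in $x_1$, and they are radial and decaying in the remaining variables. The second component is the first one shifted by half a period. Part (i) adds the endpoint $p=p_\sharp$ to~\cite{QS}. It also allows any number of components when $p>3$; for $m\ge3$, the earlier results known to us which use only strict copositivity require $p\le3$.

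The exponent $p_\sharp$ has a geometric meaning. A chain of mutually repelling bumps along a line can carry Pohozaev flux to infinity. At distance $\rho$ from the line, such a chain creates a potential of order $\rho^{3-n}$. The $p$-th power of this potential is integrable at infinity in a cross-section precisely when $p>p_\sharp$. For $p\le p_\sharp$ we show that long chains of bumps cannot occur, whatever their shape and the sizes of the bumps.

Since $q<1$ in (ii), a component in \eqref{eq:two} may vanish somewhere. The next result shows that the failure of the Liouville property for \eqref{eq:S} does not depend on this possibility, nor on strong competition.

\begin{theorem}\label{thm:positive}
Let $n\ge5$ and $0<\tau_0<1/2$. There are $m_0\ge3$ and $p_0<p_S$ such that, for all $m\ge m_0$ and $p\in(p_0,p_S)$, the system
\begin{equation}\label{eq:cyclic}
-\Delta u_i=u_i^p-\tau u_i^q\bigl(u_{i-1}^{q+1}+u_{i+1}^{q+1}\bigr),
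\qquad i\in\mathbb Z/m\mathbb Z,
\end{equation}
has a bounded, smooth, positive entire solution for some $\tau$ with $|\tau|<\tau_0$.
\end{theorem}

The matrix of \eqref{eq:cyclic} has its spectrum in $[1-2\tau_0,1+2\tau_0]$. By dilation, these entire solutions disprove universal interior estimates of the type in~\cite{PQS}. Imposing a boundary condition does not restore compactness.

\begin{theorem}\label{thm:dirichlet}
Let $n\ge5$ and $p_\sharp<p<p_S$. Let $\Omega\subset\R^n$ be a smooth bounded domain which is invariant under rotations of the $(x_1,x_2)$-plane and whose closure does not meet $\{x_1=x_2=0\}$. For every $b<1$ sufficiently close to one, \eqref{eq:two} has nonnegative classical solutions $(u_k,v_k)$ in $\Omega$ which vanish on $\partial\Omega$ and satisfy $\max u_k=\max v_k\to\infty$.
\end{theorem}

For the cubic system in dimensions at most three, a priori bounds hold for all $b<1$ and fail for $b\ge1$~\cite{DWW}. Theorem~\ref{thm:dirichlet} shows that this dichotomy does not extend to all subcritical problems.

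Finally we turn to variable coefficients, which motivated this work. The equation $-\Delta V=c(x)V^p$ has positive solutions for some $c$ with positive upper and lower bounds as soon as $p>n/N$~\cite{LL}. Deng and Zhang~\cite[Theorem~1.1]{DZ} found how fast a radial $c$ must decrease for this to happen. For $n/N<p<p_S$, they consider positive radial pairs $(c,V)\in C^1\times C^2$ with $c$, $1/c$ and $rc'/c$ bounded. They prove that the infimum of the defect $\sup_r[-rc'/c]_+$ over these pairs equals $d_*$ and is not attained.

We pose this problem for \eqref{eq:S} with $m=2$ and without symmetry. Let $\mathcal A$ consist of the pairs $(\beta,U)$ in which $U$ is a nontrivial nonnegative solution for a symmetric matrix function $\beta\in C^1(\R^n)$ with
\[
\sup_x\bigl(|\beta(x)|+|x||\nabla\beta(x)|\bigr)<\infty,\qquad
\inf_{x,y}\,y\cdot\beta(x)y>0.
\]
Here and in the next formula $y$ ranges over unit vectors in $[0,\infty)^2$. Set
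\[
D(\beta)=\sup_{x,y}\left[-\frac{y\cdot(x\cdot\nabla\beta(x))y}{y\cdot\beta(x)y}\right]_+.
\]
Let $D_{\rm crit}$ be the infimum of $D(\beta)$ over $\mathcal A$, and let $D^{\rm rad}_{\rm crit}$ be the infimum over its radial pairs.

\begin{theorem}\label{thm:defect}
Let $n\ge3$ and $n/N<p<p_S$. Then $D^{\rm rad}_{\rm crit}=d_*$, whereas
\[
D_{\rm crit}=\begin{cases}d_*,&p\le p_\sharp,\\ 0,&p>p_\sharp.\end{cases}
\]
The radial infimum is never attained. The unrestricted infimum is attained if and only if $p>p_\sharp$.
\end{theorem}

For Lane--Emden systems, a defect strictly below the radial threshold excludes nonradial solutions as well~\cite{HLZ}. For gradient systems this principle therefore holds exactly up to $p_\sharp$.

Two questions remain open: the full set of $b$ for which \eqref{eq:two} has nontrivial entire solutions, and the existence of strictly positive solutions of \eqref{eq:S} for every $p\in(p_\sharp,p_S)$. Section~\ref{sec:liouville} proves the Liouville theorem. Section~\ref{sec:chains} constructs the two-component solutions, both entire and in bounded domains. Section~\ref{sec:positive} treats weak coupling, and Section~\ref{sec:defect} determines the defect thresholds. Appendix~\ref{sec:appendix} contains a potential estimate.

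\section{The Liouville theorem up to the sharp exponent}\label{sec:liouville}

We first attach a scalar supersolution to the system. It prevents the concentration set from crossing an annulus. This allows us to test the Pohozaev identity with a cutoff whose gradient vanishes on that set.

Write
\[
\mu=\frac2{p-1},\qquad \kappa=N-\mu,\qquad p'=\frac p{p-1}.
\]
Then $n-\kappa=2p'$. The conditions $p<p_S$ and $p\le p_\sharp$ are equivalent to $2\mu>N$ and $\kappa\le1$, respectively.

\subsection{Scalar supersolutions}

We call a solution $U$ \emph{coercive} if there are $\Lambda\ge1$ and a continuous function $w$ such that
\begin{equation}\label{eq:coercive}
\Lambda^{-1}|U|\le w\le\Lambda|U|,\qquad
-\Delta w\ge\Lambda^{-1}|U|^p\quad\hbox{in distributions}.
\end{equation}
Under \eqref{eq:C}, every nonnegative solution is coercive, with $w=\xi\cdot U$. For \eqref{eq:S} we use the multipliers $u_i^{-q}$, which go back to~\cite{TTVW,QS}. For $q\ge1$ we combine them over all subsets of the components.

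\begin{proposition}\label{prop:coercive}
Let $\beta$ be strictly copositive. Every positive solution of \eqref{eq:S} is coercive. Under \eqref{eq:cases}, so is every nonnegative solution. In both cases $w$ can be taken to be a function of $U$.
\end{proposition}
\begin{proof}
If $y$ minimizes $y\cdot\beta y$ over probability vectors, then $(\beta y)_j\ge y\cdot\beta y>0$ for all $j$. Apply this to each principal submatrix and perturb the minimizer slightly. For every nonempty $S\subset\{1,\dots,m\}$ we obtain a probability vector $(\xi_i^S)_{i\in S}$ with positive entries and
\[
\sum_{i\in S}\xi_i^S\beta_{ij}>0\qquad(j\in S).
\]
Define the power mean
\[
\Phi_S(U)=\Bigl(\sum_{i\in S}\xi_i^Su_i^{1-q}\Bigr)^{1/(1-q)},
\]
understood as the weighted geometric mean when $q=1$. It is concave on the open orthant, and $\partial_i\Phi_S=\xi_i^S\Phi_S^qu_i^{-q}$ for $i\in S$. Hence a positive solution satisfies
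\begin{equation}\label{eq:mean}
-\Delta\Phi_S(U)\ge\Phi_S(U)^qL_S(U),\qquad
L_S(U)=\sum_{j=1}^m\sum_{i\in S}\xi_i^S\beta_{ij}u_j^{q+1}.
\end{equation}

\smallskip\noindent\emph{The case $q<1$.}
Let $\Phi,\xi$ correspond to the full index set. Then $\Phi(U)$ is comparable with $|U|$, so $w=\Phi(U)$ works for positive solutions.

Suppose that $U$ is only nonnegative and that \eqref{eq:cases} holds. Then $m=2$ or the off-diagonal entries are nonpositive. In either case $\sum_{i\in S}\xi_i\beta_{ij}>0$ for every $S$ and every $j\in S$. For $U_t=U+t(1,\dots,1)$ with $t>0$, concavity gives
\[
-\Delta\Phi(U_t)\ge\Phi(U_t)^q\sum_{i,j}\xi_i
\Bigl(\frac{u_i}{u_i+t}\Bigr)^q\beta_{ij}u_j^{q+1}.
\]
Let $t\downarrow0$ and use dominated convergence. At a point $x$, the limiting sum runs over $i,j\in\{k:u_k(x)>0\}$, so it is at least $c|U(x)|^{q+1}$. This proves \eqref{eq:coercive}.

\smallskip\noindent\emph{The case $q\ge1$.}
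By the strong maximum principle, each component is positive or identically zero. Discard the zero components. We take
\[
w=\sum_SK_{|S|}\Phi_S(U),
\]
with $K_1=1$ and positive constants $K_2,\dots,K_m$ to be chosen. The singletons show that $w$ is comparable with $|U|$. Put $T_S=K_{|S|}\Phi_S^q$. By \eqref{eq:mean} and homogeneity, it suffices to bound $\sum_ST_SL_S$ below by a positive constant when $\max_iu_i=1$. In that case $T=\max_ST_S\ge1$.

There are $c_1,C_1>0$ and $\alpha\in(0,1)$ such that $|L_S|\le C_1$ always, and $L_S\ge c_1$ whenever $u_j\le\alpha$ for all $j\notin S$. In the latter situation we call $S$ good. Fix $\eta\in(0,1)$ with $2^mC_1\eta\le c_1/2$.

Suppose $K_k$ has been chosen. Since $q\ge1$, the mean $\Phi_S$ tends to zero with $\min_{i\in S}u_i$. Thus there is $\alpha_k\in(0,\alpha]$ such that $|S|=k$ and $T_S>\eta$ imply $\min_{i\in S}u_i\ge\alpha_k$. Set $K_{k+1}=K_k/(\eta\alpha_k^q)$.

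We claim that $T_S\le\eta T$ if $S$ is not good. Otherwise $T_S>\eta$, and some $j\notin S$ has $u_j>\alpha$. With $k=|S|$ we get
\[
T\ge T_{S\cup\{j\}}\ge K_{k+1}\alpha_k^q=K_k/\eta\ge T_S/\eta>T,
\]
which is impossible. In particular a maximizing set is good, and
\[
\sum_ST_SL_S\ge c_1T-2^mC_1\eta T\ge c_1/2.\qedhere
\]
\end{proof}

\subsection{The concentration set}

For the rest of this section, $U$ is a coercive solution of \eqref{eq:G} and $f=|U|^p$. Constants depend only on $n,p,F,\Lambda$, unless a subscript indicates otherwise. These data are unchanged by the rescalings $U\mapsto\rho^\mu U(x_0+\rho\,\cdot)$.

Comparison of $w$ with the Newton potential of $f\mathbf 1_{B_\rho(x)}$ gives
\begin{equation}\label{eq:lower}
|U(x)|\ge c\rho^{-N}\int_{B_\rho(x)}f\qquad(x\in\R^n,\ \rho>0).
\end{equation}
Taking $x\in B_3$ and $\rho=6$, we find $\int_{B_3}f\ge c(\int_{B_3}f)^p$. Therefore
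\begin{equation}\label{eq:mass}
\int_{B_3}f\le C.
\end{equation}
For $\delta,h\in(0,1/2)$ define the open set
\[
\mathcal O=\Bigl\{x\in\R^n:\ \int_{B_\rho(x)}f>\delta\rho^\kappa
\ \hbox{ for some }0<\rho\le h\Bigr\}.
\]
The next lemma is the only place where $p\le p_\sharp$ is used.

\begin{lemma}\label{lem:nochain}
Suppose $\kappa\le1$. For each $\delta$ there is $h=h(\delta,n,p,F,\Lambda)$ such that every polygonal curve $\Gamma\subset\overline B_2\setminus B_1$ joining $\partial B_1$ to $\partial B_2$ satisfies
\[
\mathcal H^1(\Gamma\setminus\mathcal O)\ge1/40.
\]
\end{lemma}
\begin{proof}
Suppose $\mathcal H^1(\Gamma\setminus\mathcal O)<1/40$. We derive a positive lower bound for $h$. Let $E$ be the set of $x\in\Gamma$ such that
\[
\mathcal H^1\bigl((\Gamma\setminus\mathcal O)\cap B_\rho(x)\bigr)\le\rho/2
\qquad\hbox{for all }0<\rho\le1/2.
\]
By Vitali's covering lemma, $\Gamma\setminus E$ is covered by balls of radii $5\rho_i$ with $\sum_i\rho_i<1/20$. The map $x\mapsto|x|$ sends $\Gamma$ onto $[1,2]$, so the image of $E$ has outer measure at least $1/2$. A maximal $2\rho$-separated subset of $E$ therefore has at least $1/(8\rho)$ points. Hence
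\begin{equation}\label{eq:tube}
\bigl|\{y:\operatorname{dist}(y,E)<\rho\}\bigr|\ge c\rho^{n-1}
\qquad(0<\rho\le1/2).
\end{equation}

Fix $x\in E$ and $h\le\rho\le1/2$. The curve is connected and has diameter at least one. Thus $y\mapsto|y-x|$ maps $\Gamma\cap B_\rho(x)$ onto $[0,\rho)$, and the image of $\Gamma\cap\mathcal O\cap B_\rho(x)$ has measure at least $\rho/2$. Apply Vitali's lemma to this set, using the balls in the definition of $\mathcal O$. We obtain disjoint balls $B_{r_i}(x_i)\subset B_{2\rho}(x)$ with
\[
r_i\le h,\qquad \sum_ir_i\ge\frac\rho{20},\qquad
\int_{B_{r_i}(x_i)}f>\delta r_i^\kappa\ge\delta h^{\kappa-1}r_i.
\]
Summation gives
\begin{equation}\label{eq:linemass}
\int_{B_{2\rho}(x)}f\ge\frac{\delta h^{\kappa-1}}{20}\,\rho.
\end{equation}
If $\kappa<1$, take $\rho=1/2$. Then \eqref{eq:mass} bounds $h$ from below.

If $\kappa=1$, then $(n-3)p=n-1$. By \eqref{eq:lower} with radius $3\rho$ and \eqref{eq:linemass},
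\[
f(y)\ge c_2\delta^p\rho^{1-n}\qquad\hbox{if }
\operatorname{dist}(y,E)<\rho,\quad h\le\rho\le1/2.
\]
For $t=c_2\delta^p\rho^{1-n}$, estimate \eqref{eq:tube} now gives $|B_3\cap\{f\ge t\}|\ge c\delta^p/t$. Integration over these values of $t$ yields
\[
\int_{B_3}f\ge c\delta^p\log\frac1{2h}.
\]
Again \eqref{eq:mass} bounds $h$ from below.
\end{proof}

Up to a bounded term, only a small fraction of the energy lies outside $\mathcal O$. The proof is the maximal function argument of Hedberg and Adams~\cite{Hed,Ada}.

\begin{lemma}\label{lem:outside}
With $C$ independent of $\delta$ and $h$,
\[
\int_{B_2\setminus\mathcal O}\bigl(|\nabla U|^2+|U|^{p+1}\bigr)
\le C\delta^{1/p'}\int_{B_3}|U|^{p+1}+C_h.
\]
\end{lemma}
\begin{proof}
We have $|\Delta U|\le Cf$, and $\int_{B_3}|U|\le C$ by \eqref{eq:mass}. Representing $U$ with the fundamental solution cut off smoothly in $B_h$, we obtain on $B_2$
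\[
|\nabla U|\le CI_1+C_h,\qquad |U|\le CI_2+C_h,\qquad
I_j(x)=\int_{B_h(x)}\frac{f(y)\,dy}{|x-y|^{n-j}}.
\]
Let $M$ be the Hardy--Littlewood maximal function of $f\mathbf 1_{B_3}$. For $x\in B_2\setminus\mathcal O$ and $j=1,2$, a dyadic decomposition gives
\[
I_j(x)\le C\sum_{\rho=h,h/2,\dots}\rho^j\min\{M(x),\delta\rho^{-2p'}\}
\le C\delta^{j/(2p')}M(x)^{1-j/(2p')},
\]
since $2p'>2$. As $2-1/p'=(p+1)/p$, it follows that
\[
|\nabla U|^2+|U|^{p+1}\le C\delta^{1/p'}M^{(p+1)/p}+C_h
\quad\hbox{on }B_2\setminus\mathcal O.
\]
The maximal theorem in $L^{(p+1)/p}$ completes the proof.
\end{proof}

\subsection{The Pohozaev identity with an adapted cutoff}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)}]
By Proposition~\ref{prop:coercive}, it suffices to show that a coercive solution is zero. Given $\delta$, take $h$ from Lemma~\ref{lem:nochain} and put
\[
\ell(x)=\inf_\Gamma\int_\Gamma\mathbf 1_{\R^n\setminus\mathcal O}\,ds,
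\qquad \chi=(1-40\ell)_+,
\]
where $\Gamma$ runs over polygonal paths from $\overline B_1$ to $x$. The function $\ell$ is $1$-Lipschitz, vanishes on $B_1$, and is locally constant on $\mathcal O$. By Lemma~\ref{lem:nochain}, $\ell\ge1/40$ outside $B_2$. Hence $\chi=1$ on $B_1$, $\chi=0$ outside $B_2$, and $|\nabla\chi|\le40\cdot\mathbf 1_{B_2\setminus\mathcal O}$ almost everywhere. Thus
\[
d_*\int\chi F(U)=-\int Z\cdot\nabla\chi
\le C\int_{B_2\setminus\mathcal O}\bigl(|\nabla U|^2+|U|^{p+1}+1\bigr).
\]
Since $d_*>0$ and $F(U)\ge c|U|^{p+1}$, Lemma~\ref{lem:outside} gives
\begin{equation}\label{eq:absorb}
\int_{B_1}|U|^{p+1}\le C\delta^{1/p'}\int_{B_3}|U|^{p+1}+C_\delta.
\end{equation}

We finish with a standard absorption argument, as in~\cite{Sim}. For $R>0$ let
\[
\mathcal S=\sup\Bigl\{\rho^{2\mu-N}\int_{B_\rho(x)}|U|^{p+1}:\
B_{6\rho}(x)\subset B_R\Bigr\}<\infty.
\]
If $B_\rho(x)$ is admissible here, then $B_{3\rho}(x)$ is covered by $C(n)$ admissible balls of radius $\rho/2$. Apply \eqref{eq:absorb} to $\rho^\mu U(x+\rho\,\cdot)$. This gives $\mathcal S\le C\delta^{1/p'}\mathcal S+C_\delta$. Fixing $\delta$ small, we obtain $\mathcal S\le C$ independently of $R$. Therefore
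\[
\int_{B_{R/6}}|U|^{p+1}\le CR^{N-2\mu}\longrightarrow0\qquad(R\to\infty).\qedhere
\]
\end{proof}

\begin{remark}
Proposition~\ref{prop:coercive} also holds for $n=1,2$, where nonnegative superharmonic functions are constant. In these dimensions the conclusions of Theorem~\ref{thm:main}{\rm(i)} hold for every $p>1$.
\end{remark}

\section{Periodic solutions above the sharp exponent}\label{sec:chains}

Throughout this section, $n\ge5$ and $p_\sharp<p<p_S$. We let a translation exchange the two components, as a rotation does in the work of Wei and Weth~\cite{WW}. The difference $u-v$ then satisfies a Poincar\'e inequality. This controls any potential which vanishes on the diagonal. A potential which is positive on the diagonal is not controlled by the Dirichlet integral. We add it as a perturbation, with a penalty which is shown afterwards to be inactive; compare the local penalization in~\cite{dPF}.

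Let $F_0,F_1\in C^1(\R^2)$ be nonnegative and homogeneous of degree $p+1$, with locally H\"older gradients. Assume that they are even in each variable and symmetric in $(u,v)$. Assume also that $F_0$ is $C^2$ near $(1,1)$, that $F_0(1,1)=0$, and that $F_0(1,0)>0$. Put $F=F_0+\eps F_1$. We shall use
\begin{align}
F_0&=\frac{(|u|^{q+1}-|v|^{q+1})^2}{p+1},&F_1&=\frac{2|uv|^{q+1}}{p+1},\label{eq:exA}\\
F_0&=(u^2+v^2)^{(p-3)/2}(u^2-v^2)^2,&F_1&=(u^2+v^2)^{(p+1)/2}.\label{eq:exB}
\end{align}
The first choice gives \eqref{eq:two} with $b=1-\eps$.

Fix $A\ge1$. Let $\mathcal D\subset\R^{n-1}$ be a smooth bounded domain containing a ball of radius one, and let $a\in C^\infty(\overline{\mathcal D})$ satisfy $A^{-1}\le a\le A$. Set
\[
\T=\R/2\pi\mathbb Z,\quad X=\T\times\mathcal D,\quad
g=a(y)^2ds^2+dy^2,\quad \sigma u(s,y)=u(s+\pi,y).
\]
Integrals and gradients on $X$ refer to $g$. Constants may depend on $n,p,F_0,F_1,A$, but not otherwise on $\mathcal D$ or $a$.

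\begin{proposition}\label{prop:cell}
There are $\eps_0,C_0>0$ such that, for $0<\eps\le\eps_0$, there is a nonnegative $u\in C^2(\overline X)$, vanishing on $\partial X$, for which $U=(u,\sigma u)$ satisfies
\[
-\Delta_gU=\nabla F(U),\qquad \|\nabla u\|_2\le C_0,\qquad \max u\ge C_0^{-1}.
\]
If $a=1$ and $\mathcal D$ is a ball centered at zero, $u$ can be taken radial in $y$.
\end{proposition}

\subsection{A uniform integral estimate}

Write $2^*=2n/(n-2)$ and $2^\sharp=2(n-1)/(n-3)>2^*$. Extend $\phi\in H^1_0(X)$ by zero to $\T\times\R^{n-1}$, and let $\bar\phi$ be its average in $s$. The metric $g$ is uniformly comparable with the flat one. The Sobolev inequalities in dimensions $n-1$ and $n$, together with the Poincar\'e inequality on $\T$, give
\begin{equation}\label{eq:sob}
\|\bar\phi\|_{2^\sharp}+\|\phi-\bar\phi\|_2+\|\phi-\bar\phi\|_{2^*}
\le C\|\nabla\phi\|_2.
\end{equation}
Using $\sigma\bar\phi=\bar\phi$ and $|\phi|\le2\max\{|\bar\phi|,|\phi-\bar\phi|\}$, we deduce
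\begin{gather}
\|\phi-\sigma\phi\|_2\le C\|\nabla\phi\|_2,\label{eq:poincare}\\
\int_{\{|\phi|>\delta\}}|\phi|^t\le C_\delta
\qquad\hbox{if }\|\nabla\phi\|_2\le1,\quad 0\le t\le2^*,\label{eq:large}\\
\int_{\{|\phi|\le1\}}|\phi|^{2^\sharp}
\le C\bigl(\|\nabla\phi\|_2^{2^\sharp}+\|\nabla\phi\|_2^2\bigr).\label{eq:small}
\end{gather}
Define
\[
r=\frac{(n-1)(p-1)}2,\qquad \gamma=r-p,\qquad \theta=\frac{1+\gamma}2.
\]
The inequality $\gamma>0$ is equivalent to $p>p_\sharp$. Moreover $\gamma<1$, because $p<(n+1)/(n-3)$, and $2^\sharp\theta=r$.

For $u,v\ge0$ and $M=\max\{u,v\}$ one has
\begin{equation}\label{eq:pointwise}
\begin{gathered}
F_0(u,v)\le CM^{p-1}(u-v)^2,\\
u^\gamma\partial_uF_0+v^\gamma\partial_vF_0\le CM^{p-1}(u^\theta-v^\theta)^2.
\end{gathered}
\end{equation}
By homogeneity it is enough to take $M=1$, and only a neighborhood of $(1,1)$ needs attention. There $F_0=O((u-v)^2)$ and $\nabla F_0=O(|u-v|)$, since $F_0$ attains its minimum zero on the diagonal. By Euler's identity, the second left side equals
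\[
(p+1)u^{\gamma-1}F_0+(v^{\gamma-1}-u^{\gamma-1})\,v\,\partial_vF_0=O((u-v)^2).
\]
This proves \eqref{eq:pointwise}.

\begin{lemma}\label{lem:apriori}
For each $\lambda_0>0$ there is $K>0$ with the following property. Let $0\le u\in H_0^1(X)$ be a weak solution of
\begin{equation}\label{eq:EL}
-\lambda\Delta_gu+\nu u^{r-1}=\partial_uF(u,\sigma u),
\qquad \lambda\ge\lambda_0,\quad \nu\ge0,\quad\eps\ge0.
\end{equation}
If $\|\nabla u\|_2\le1$ and $\eps\int u^r\le1$, then $\int u^r<K$.
\end{lemma}
\begin{proof}
Put $v=\sigma u$ and $\phi=u^\theta$. Test \eqref{eq:EL} with $(u+t)^\gamma-t^\gamma$, which lies between $0$ and $u^\gamma$. Drop the term containing $\nu$ and let $t\downarrow0$. Dominated convergence and weak lower semicontinuity give $\phi\in H_0^1(X)$ and
\[
\frac{\lambda_0\gamma}{\theta^2}\|\nabla\phi\|_2^2
\le\int u^\gamma\partial_uF
=\frac12\int\bigl(u^\gamma\partial_uF+v^\gamma\partial_vF\bigr).
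\]
The equality holds because $\sigma$ is an isometric involution and $F$ is symmetric. Split the contribution of $F_0$ according to whether $\max\{u,v\}\le\delta$ or not. Since $p+\gamma=r$, estimate \eqref{eq:pointwise} gives
\[
\lambda_0\|\nabla\phi\|_2^2\le C\delta^{p-1}\|\phi-\sigma\phi\|_2^2
+C\int_{\{u>\delta\}}u^r+C\eps\int u^r.
\]
For a fixed small $\delta$, the first term on the right is absorbed by \eqref{eq:poincare}. The other two are bounded by \eqref{eq:large} and the hypothesis. Thus $\|\nabla\phi\|_2\le C_{\lambda_0}$. Now \eqref{eq:small} bounds the integral of $u^r=\phi^{2^\sharp}$ over $\{u\le1\}$, and \eqref{eq:large} bounds the rest.
\end{proof}

\subsection{The variational construction}

\begin{proof}[Proof of Proposition~\ref{prop:cell}]
On $\mathcal K=\{u\in H_0^1(X):\|\nabla u\|_2\le1\}$ consider
\[
J_i(u)=\int F_i(u,\sigma u)\quad(i=0,1),\qquad T(u)=\int|u|^r.
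\]
These functionals are $C^1$ and weakly continuous on $\mathcal K$, since $1<r<p+1<2^*$ and $X$ is bounded. They are unchanged when $u$ is replaced by $|u|$. By symmetry, $J_i'(u)\phi=2\int\partial_uF_i(u,\sigma u)\phi$. In the radial case we restrict $\mathcal K$ to functions radial in $y$. The Euler--Lagrange equations then extend to all test functions by averaging over rotations.

From \eqref{eq:poincare}, \eqref{eq:large} and \eqref{eq:pointwise},
\begin{equation}\label{eq:Jbounds}
J_0\le C,\qquad J_1\le C(1+T)\qquad\hbox{on }\mathcal K.
\end{equation}
A fixed small bump supported in $\{0<s<\pi\}$ has support disjoint from that of its shift. Since $F_0(1,0)>0$, it shows that $\max_{\mathcal K}J_0\ge c_0>0$. Let $K$ be given by Lemma~\ref{lem:apriori} for $\lambda_0=c_0/2$.

Let $u_0\ge0$ maximize $J_0$. It solves \eqref{eq:EL} with $\eps=\nu=0$ and $\lambda=\frac{p+1}2J_0(u_0)\ge c_0$. Hence $T(u_0)<K$.

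For $\eps>0$ let $u\ge0$ maximize
\[
J_0+\eps J_1-\eps(T-K)_+^2
\]
on $\mathcal K$. Comparison with $u_0$ gives
\begin{equation}\label{eq:compare}
J_0(u)+\eps J_1(u)-\eps(T(u)-K)_+^2\ge J_0(u_0)\ge\max\{c_0,J_0(u)\}.
\end{equation}
Thus $(T(u)-K)_+^2\le J_1(u)\le C(1+T(u))$. Consequently $T(u)\le K'$, with $K'$ independent of $\eps$, $\mathcal D$ and $a$.

The Euler--Lagrange equation is the equation in \eqref{eq:EL}, with $\nu=\eps r(T(u)-K)_+$ and some $\lambda\ge0$. Here $\lambda=0$ unless $\|\nabla u\|_2=1$. Testing with $u$ gives
\[
\lambda=\lambda\|\nabla u\|_2^2=\frac{p+1}2\bigl(J_0(u)+\eps J_1(u)\bigr)-\nu T(u).
\]
By \eqref{eq:Jbounds} and \eqref{eq:compare}, we can fix $\eps_0$ so small that, for $\eps\le\eps_0$,
\[
c_0/2\le\lambda\le C,\qquad J_0(u)\ge c_0/2,\qquad \eps T(u)\le1.
\]
Lemma~\ref{lem:apriori} now gives $T(u)<K$, and therefore $\nu=0$.

The equation is subcritical and $\nabla F$ is locally H\"older, so $u\in C^2(\overline X)$. Also $c_0/2\le J_0(u)\le C(\max u)^{p-1}$, by \eqref{eq:poincare} and \eqref{eq:pointwise}. The function $\lambda^{-1/(p-1)}u$ has all the required properties.
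\end{proof}

\subsection{Entire solutions and the Dirichlet problem}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Fix $0<\eps<\min\{\eps_0,1\}$. Let $u_R$ be the radial solution of Proposition~\ref{prop:cell} for $a=1$ and $\mathcal D=\{|y|<R\}$. Extended by zero, $w_R=u_R+\sigma u_R$ satisfies $-\Delta w_R\le Cw_R^{p-1}w_R$ weakly on $\T\times\R^{n-1}$. By \eqref{eq:sob}, the potentials $w_R^{p-1}$ are bounded in $L^t(\T\times B_2(y))$, uniformly in $R$ and $y$, for $t=2^*/(p-1)>n/2$. The local boundedness theorem for subsolutions~\cite[Theorem~4.1]{HL} gives
\begin{equation}\label{eq:moser}
\sup_{\T\times B_1(y)}w_R\le C\|w_R\|_{L^2(\T\times B_2(y))}\le C.
\end{equation}
As $|y|\to\infty$, the set $\T\times B_2(y)$ has arbitrarily many disjoint rotated copies. Radial symmetry and \eqref{eq:sob} therefore show that the middle term in \eqref{eq:moser} tends to zero, uniformly in $R$. Since $\max u_R\ge C_0^{-1}$, the maximum points of $u_R$ stay in a bounded set.

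By interior estimates, a subsequence converges in $C^2_{\rm loc}$ as $R\to\infty$. The limit $u\ge0$ is bounded, nonzero, and tends to zero as $|y|\to\infty$. Regard $u$ and $v=\sigma u$ as periodic functions on $\R^n$. They solve \eqref{eq:G}, and $u+v>0$ by the strong maximum principle. The choice \eqref{eq:exA} proves the assertion about \eqref{eq:two}.

For \eqref{eq:exB}, write $\rho^2=u^2+v^2$. On the closed quadrant minus the origin,
\[
(\partial_u+\partial_v)F_0
=\rho^{p-5}(u+v)(u-v)^2\bigl[(p-3)(u+v)^2+4\rho^2\bigr]\ge0,
\]
since $4\rho^2\ge2(u+v)^2$. Also $(\partial_u+\partial_v)F_1>0$. Thus \eqref{eq:C} holds with $\xi=(1,1)$. Finally $|\partial_uF|\le C\rho^{p-1}u$, so the strong maximum principle gives $u>0$, and hence $v>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dirichlet}]
There is a smooth bounded domain $\mathcal D_0\subset\R^{n-1}$, with closure in $\{y_1>0\}$, such that for every positive integer $k$
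\[
k\Omega=\bigl\{(y_1\cos(s/k),\,y_1\sin(s/k),\,y_2,\dots,y_{n-1}):
\ s\in\R,\ y\in k\mathcal D_0\bigr\}.
\]
In these coordinates the Euclidean metric is $a^2ds^2+dy^2$, with $a=y_1/k$. The positive upper and lower bounds of $a$ do not depend on $k$. For large $k$, apply Proposition~\ref{prop:cell} with \eqref{eq:exA} and $\mathcal D=k\mathcal D_0$. The number $\eps_0$ is independent of $k$. The solution $U$ is $2\pi$-periodic in $s$, so it is well defined on $k\Omega$. Then $k^\mu U(k\,\cdot)$ solves the Dirichlet problem in $\Omega$. Its two components have the same maximum, which is at least $k^\mu/C_0$.
\end{proof}

\begin{remark}
For \eqref{eq:two} with $b<1$,
\[
-\Delta(u+v)=(u^q-v^q)(u^{q+1}-v^{q+1})+(1-b)(uv)^q(u+v).
\]
Hence $V=u+v$ solves $-\Delta V=c(x)V^p$ with $c$ and $1/c$ bounded. In~\cite{LL,DZ} such coefficients are chosen together with the solution. Here one is generated by an autonomous system.
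\end{remark}

\section{Positive solutions for weak coupling}\label{sec:positive}

In this section $n\ge5$, $P=p_S$ and $Q=(P-1)/2=2/N$. We place a critical bubble at each integer point of the $x_1$-axis and assign the bubbles cyclically to the $m$ components. The coupling constant is an unknown which compensates for the degeneracy under dilation. Related configurations at the critical exponent appear in~\cite{GLW} for competitive systems, and in~\cite{LWX} for scalar equations with periodic coefficients.

Let $W=(nN)^{N/4}(1+|x|^2)^{-N/2}$, so that $-\Delta W=W^P$. Let $\mathcal X$ be the space of continuous functions on $\R^n$ with $\psi(-x)=\psi(x)$ and $\|\psi\|=\sup|\psi|/W<\infty$. Write $\mathcal N$ for the Newton potential, and set
\[
\begin{gathered}
\mathcal C_m=\{|x_1|<m/2\},\qquad
\Sigma_m\psi=\sum_{k\in\mathbb Z}\psi(\cdot-kme_1),\\
f_p(u,\tau)=u^p-\tau u^q\bigl(u(\cdot+e_1)^{q+1}+u(\cdot-e_1)^{q+1}\bigr).
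\end{gathered}
\]
On $\mathcal U=\{\|\psi-W\|<1/2,\ |\tau|<1/2\}\subset\mathcal X\times\R$ define
\[
\begin{aligned}
\mathcal T_{m,p}(\psi,\tau)&=\bigl(\psi-\mathcal N[\mathbf 1_{\mathcal C_m}f_p(\Sigma_m\psi,\tau)],\ \psi(0)-W(0)\bigr),\\
\mathcal T(\psi,\tau)&=\bigl(\psi-\mathcal N[f_P(\psi,\tau)],\ \psi(0)-W(0)\bigr).
\end{aligned}
\]
Then $\mathcal T(W,0)=0$.

\begin{lemma}\label{lem:converge}
For $p\le P$ close to $P$, these are $C^1$ maps from $\mathcal U$ to $\mathcal X\times\R$. As $m\to\infty$ and $p\uparrow P$, the maps $\mathcal T_{m,p}$ and their derivatives converge uniformly on $\mathcal U$ to $\mathcal T$ and its derivative.
\end{lemma}
\begin{proof}
Fix $p_1\in(p_\sharp,P)$ and let $p_1\le p\le P$. The functions $W_m=\Sigma_mW$ are uniformly bounded. On $\mathcal U$, both $\Sigma_m\psi$ and its translates by $\pm e_1$ are comparable with $W_m$. Hence $f_p(\Sigma_m\psi,\tau)$ is bounded pointwise by $CW_m^{p_1}$. The same bound holds for its first two derivatives in $(\psi,\tau)$, taken in unit directions. For $f_P(\psi,\tau)$ the corresponding bound is $CW^{p_1}$. Lemma~\ref{lem:potential} then gives the $C^1$ property. It also shows that the sources in $\{|x|>L\}$ contribute arbitrarily little to the maps and their derivatives when $L$ and $m$ are large.

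On $B_{L+1}$ we have $\Sigma_m\psi\to\psi$ uniformly, and uniformly for $\psi$ in bounded subsets of $\mathcal X$. Thus the sources and their first derivatives converge uniformly on $B_L$. Since $\|\mathcal N\mathbf 1_{B_L}\|<\infty$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:invertible}
The derivative $\mathcal L=D\mathcal T(W,0)$ is invertible.
\end{lemma}
\begin{proof}
Put $Y=W^{Q+1}$ and $H=W^Q(Y(\cdot+e_1)+Y(\cdot-e_1))$. Then
\[
\mathcal L(\phi,t)=\bigl(\phi-\mathcal N[PW^{P-1}\phi-tH],\ \phi(0)\bigr).
\]
The operator $\phi\mapsto\mathcal N[\mathbf 1_{B_L}W^{P-1}\phi]$ is compact on $\mathcal X$. This follows from the Arzel\`a--Ascoli theorem and the expansion $\mathcal N\zeta=c_n|x|^{-N}\int\zeta+O(|x|^{-N-1})$, which is uniform for uniformly bounded $\zeta$ supported in $B_L$. By Lemma~\ref{lem:potential}, these operators converge in norm as $L\to\infty$. Hence $\mathcal L$ is a compact perturbation of the identity, and it suffices to prove injectivity.

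If $\mathcal L(\phi,t)=0$, then $\phi\in D^{1,2}(\R^n)$ and $-\Delta\phi-PW^{P-1}\phi=-tH$. The function $\dot W=\frac N2W+x\cdot\nabla W$ solves the homogeneous equation, so $t\int H\dot W=0$. Let $Y_\lambda=\lambda^{n/2}Y(\lambda\,\cdot)$ and
\[
\Theta(\lambda)=\int Y_\lambda(x)Y_\lambda(x+e_1)\,dx=\int Y(x)Y(x+\lambda e_1)\,dx.
\]
Since $(Q+1)N=n$, we have $\partial_\lambda Y_\lambda|_{\lambda=1}=(Q+1)W^Q\dot W$. Differentiating both expressions for $\Theta$ gives
\[
(Q+1)\int H\dot W=\Theta'(1)
=\int_{\{x_1>0\}}\partial_1Y(x)\bigl(Y(x-e_1)-Y(x+e_1)\bigr)\,dx<0,\]
because $Y$ is radial and strictly decreasing. Thus $t=0$.

The kernel of $-\Delta-PW^{P-1}$ in $D^{1,2}$ is spanned by $\dot W$ and $\partial_1W,\dots,\partial_nW$~\cite{BE}. Since $\phi$ is even, it is a multiple of $\dot W$. Finally $\phi(0)=0$ and $\dot W(0)\ne0$, so $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
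Choose $0<\varrho<\tau_0$ so that $\|I-\mathcal L^{-1}D\mathcal T\|\le1/4$ on the closed ball of radius $\varrho$ about $(W,0)$. By Lemma~\ref{lem:converge}, for large $m$ and for $p$ close to $P$, the map $I-\mathcal L^{-1}\mathcal T_{m,p}$ is a contraction of this ball. Its fixed point $(\psi,\tau)$ satisfies $\psi\ge W/2$, $|\tau|<\tau_0$, and
\[
-\Delta\psi=\mathbf 1_{\mathcal C_m}f_p(u,\tau),\qquad u=\Sigma_m\psi.
\]
The series for $u$ converges locally uniformly, and $u$ is bounded, positive and $m$-periodic in $x_1$. Summing the translated equations gives $-\Delta u=f_p(u,\tau)$ in $\R^n$. Elliptic regularity makes $u$ smooth. The functions $u_i=u(\cdot-ie_1)$ solve \eqref{eq:cyclic}.
\end{proof}

\section{Sharp defects for variable coefficients}\label{sec:defect}

We first derive the scale-invariant decay from the Liouville theorem, by the doubling and rescaling method of~\cite{PQS}. The Pohozaev argument used for radial solutions in~\cite{DZ} then applies.

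\begin{lemma}\label{lem:decay}
Let $1<p<p_S$ and $(\beta,U)\in\mathcal A$. If $p\le p_\sharp$, or if $U$ is radial, then
\[
|U(x)|\le C|x|^{-\mu},\qquad |\nabla U(x)|\le C|x|^{-\mu-1}\qquad(x\ne0).
\]
\end{lemma}
\begin{proof}
Put $M=|U|^{1/\mu}$ and suppose that $|z_k|M(z_k)\to\infty$. Let $x_k$ maximize $(|z_k|/2-|x-z_k|)M(x)$ on $\overline B_{|z_k|/2}(z_k)$, and set
\[
\rho_k=\tfrac12\bigl(|z_k|/2-|x_k-z_k|\bigr),\qquad \lambda_k=1/M(x_k).
\]
Then $\rho_k/\lambda_k\to\infty$ and $|x_k|/\lambda_k\to\infty$. On $B_{\rho_k}(x_k)$ we have $M\le2M(x_k)$ and $\lambda_k|\nabla\beta|\le C\lambda_k/|z_k|\to0$. A subsequence of $\lambda_k^\mu U(x_k+\lambda_k\,\cdot)$ therefore converges in $C^2_{\rm loc}$. Its limit is a nontrivial nonnegative solution of \eqref{eq:S} with a constant strictly copositive $2\times2$ matrix.

For $p\le p_\sharp$ this contradicts Theorem~\ref{thm:main}(i). If $U$ is radial, the limit depends on one variable. The associated function $w$ of Proposition~\ref{prop:coercive} is then concave and nonnegative on $\R$, hence constant, which contradicts \eqref{eq:coercive}. This proves the first bound. The second follows from interior gradient estimates.
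\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Let $(\beta,U)$ be as in Lemma~\ref{lem:decay}, and put $y=(u_1^{q+1},u_2^{q+1})$. The field \eqref{eq:Z}, formed with $F=y\cdot\beta(x)y/(p+1)$, satisfies
\[
(p+1)\operatorname{div}Z=y\cdot\bigl(d_*\beta+x\cdot\nabla\beta\bigr)y.
\]
Its flux through $\partial B_R$ is $O(R^{N-2\mu})$, which tends to zero. If $D(\beta)\le d_*$, then $\operatorname{div}Z\ge0$ everywhere. The strong maximum principle gives $u_1(0)+u_2(0)>0$, so $\operatorname{div}Z>0$ near the origin. This is a contradiction. Hence $D(\beta)>d_*$.

Conversely, let $(c,V)$ be one of the radial scalar pairs of~\cite{DZ} recalled in the introduction. Then $(cI,(V,V))\in\mathcal A$, and $D(cI)$ is the scalar defect of $c$. These defects approach $d_*$. This proves the radial assertion and the case $p\le p_\sharp$. For $p>p_\sharp$, Theorem~\ref{thm:main}(ii) gives a pair in $\mathcal A$ with constant $\beta$, whose defect is zero.
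\end{proof}

\appendix
\section{Newton potentials on a period cell}\label{sec:appendix}

The notation is that of Section~\ref{sec:positive}, with $W_m=\Sigma_mW$ and $x=(x_1,x')$.

\begin{lemma}\label{lem:potential}
Let $n\ge5$ and $p_1>p_\sharp$. Then $Np_1>n$, and there are $C,\alpha>0$ such that, for $L\ge0$ and $m\ge1$,
\[
\begin{aligned}
\bigl\|\mathcal N[\mathbf 1_{\{|x|>L\}}W^{p_1}]\bigr\|&\le C(1+L)^{-\alpha},\\
\bigl\|\mathcal N[\mathbf 1_{\mathcal C_m\cap\{|x|>L\}}W_m^{p_1}]\bigr\|
&\le C(1+L)^{-\alpha}+Cm^{n-Np_1}.
\end{aligned}
\]
\end{lemma}
\begin{proof}
We have $p_\sharp>n/N$. Put $\alpha=(Np_1-n)/2$. The first estimate follows from
\[
\mathbf 1_{\{|x|>L\}}W^{p_1}\le C(1+L)^{-\alpha}(1+|x|)^{-n-\alpha},
\qquad \mathcal N[(1+|\cdot|)^{-n-\alpha}]\le CW.
\]
On $\mathcal C_m$,
\[
W_m-W\le C\sum_{k\ge1}(km+|x'|)^{-N}\le Cm^{-N}(1+|x'|/m)^{3-n}.
\]
Let $\zeta(x)=\mathbf 1_{\{|x_1|<1/2\}}(1+|x'|)^{-(n-3)p_1}$. This function is bounded, and it is integrable because $(n-3)p_1>n-1$. For $|x|\ge4$, split the integral defining $\mathcal N\zeta(x)$ at $|x-z|=|x|/2$. This gives
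\[
\mathcal N\zeta(x)\le C|x|^{-N}\|\zeta\|_1
+C|x|^{1-n}\int_{\{|x'-z'|<|x|\}}\frac{dz'}{|x'-z'|^{n-2}}\le C|x|^{-N}.
\]
Hence $\mathcal N\zeta\le C(1+|x|)^{-N}$ on $\R^n$. By scaling,
\[
\mathcal N[\mathbf 1_{\mathcal C_m}(W_m-W)^{p_1}]
\le Cm^{2-Np_1}(1+|x|/m)^{-N}\le Cm^{n-Np_1}W.
\]
Together with the first estimate, this proves the second.
\end{proof}

\end{document}
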